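\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\nd}{\noindent}

\title{{\bf Which entropies give Verlinde's emergent force\\ for a relativistic gas}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\nd Calderon et al.\ [arXiv:1903.08150] found that Tsallis' entropy with $q=4/3$, evaluated for a relativistic free particle, gives an entropic force proportional to $r^{-2}$. We determine all the entropies $\chi(\int\phi(f))$, with $\phi$ concave and $\chi$ increasing, that give Newton's distance dependence for $N$ massive relativistic free particles in $\nu\ge3$ dimensions. The law holds beyond some distance, on some interval of energies, if and only if the entropy coincides on dilute states with the Sharma--Mittal form $A-B\exp[-(\nu-2)R_q/(\nu N)]$, where $R_q$ is R\'enyi's entropy of any order $q>\nu N/(\nu N+1)$. The only trace-form solution is Tsallis' entropy with $q=1+(\nu-2)/(\nu N)$. The restriction on $\phi$ is a relativistic effect: for non-relativistic or massless particles, every $\phi$ gives Newton's law with a suitable $\chi$. We also find all the trace-form entropies that are asymptotically Newtonian, and obtain sharp bounds on the force coefficient.\\
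\nd Keywords: Tsallis, R\'enyi and Sharma--Mittal entropies, relativistic ideal gas, entropic force.\\
\nd PACS: 05.20.-y, 05.70.Ce, 05.90.+m
\end{abstract}

\tableofcontents

\section{Introduction}

Verlinde \cite{verlinde} proposed that gravity is an entropic force, proportional to the gradient of an entropy with respect to position. Plastino and Rocca \cite{pr} gave this idea a simple statistical realization. They placed a free particle in a ball of radius $r$ and observed that the radial derivative of its Tsallis entropy \cite{tsallis} is proportional to $r^{-2}$ when $q=4/3$. Their later microcanonical treatment of bosons and fermions \cite{quantum} recovers this dependence in the classical limit. That paper asks which kind of entropy produces gravitation, and answers with a choice that it describes as heuristic.

Other work changes the entropy--area relation of a holographic screen and studies the resulting force law; see \cite{bls,ss} for recent examples. There are also axiomatic selections of entropies, by composability \cite{et}, by consistency of inference \cite{jk}, and by asymptotic scaling \cite{ht}. Our question is a different one. We keep the phase-space construction of \cite{pr}, impose no composition law, and ask what Newton's law alone implies about the entropy.

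We start from the paper of Calderon et al.\ \cite{calderon}, which builds on \cite{naina} and extends \cite{pr} to the relativistic Hamiltonian. It treats the momentum integral of one particle in three dimensions. It shows that $q=4/3$ is the only Newtonian member of Tsallis' family and that R\'enyi's entropy fails. The signs of the force and of the specific heat are read from graphs.

We replace this comparison of two families by a classification. Theorem 1 (Section 7) gives all Newtonian entropies of the form $\chi(\int\phi(f))$, for any number of particles and any dimension $\nu\ge3$. It needs no differentiability of $\phi$ or $\chi$, and it needs Newton's law only on an arbitrarily narrow interval of energies. Theorem 2 (Section 8) characterizes the trace-form entropies for which the law holds asymptotically. Before reaching them, we prove the two signs just mentioned, with sharp bounds on the force coefficient, and show how R\'enyi's entropy yields the Newtonian force.

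\section{Relativistic partition function for $N$ free particles}

We set $c=k_B=1$. Consider $N\ge1$ particles of mass $m>0$ in a $\nu$-dimensional ball of radius $r$ and volume $V$, with $\nu\ge3$. The Hamiltonian and the phase-space measure are
\begin{equation}
H=\sum_{i=1}^N\left(\sqrt{m^2+p_i^2}-m\right),\qquad
d\Gamma=\frac{d^{\nu N}x\,d^{\nu N}p}{N!\,h^{\nu N}}.
\end{equation}
We abbreviate
\begin{equation}
a=\frac{\nu N}{2},\qquad \gamma=\frac{\nu-2}{\nu N},\qquad W=\frac{V^N}{N!\,h^{\nu N}}.
\end{equation}
Thus $a\ge3/2$, and $W^{-\gamma}\propto r^{2-\nu}$ has the form of Newton's potential.

\vskip 3mm
\nd{\bf The density of states}
\vskip 2mm

\nd For functions of $H$, the measure $d\Gamma$ reduces to $Wg(\epsilon)\,d\epsilon$. For one particle, $g=\omega_\nu(m+\epsilon)[\epsilon(2m+\epsilon)]^{\nu/2-1}$, where $\omega_\nu$ is the area of the unit sphere. Convolving $N$ such factors gives $g(\epsilon)=\epsilon^{a-1}k(\epsilon)$, with
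\begin{equation}
\label{k}
k(\epsilon)=\omega_\nu^N\int_{x_i\ge0}\delta\Big(1-\sum_i x_i\Big)
\prod_{i=1}^N x_i^{\nu/2-1}(m+\epsilon x_i)(2m+\epsilon x_i)^{\nu/2-1}\,dx_i .
\end{equation}
We also need
\begin{equation}
\Omega(\epsilon)=\int_0^\epsilon g=\epsilon^aK(\epsilon),\qquad
K(\epsilon)=\int_0^1x^{a-1}k(\epsilon x)\,dx .
\end{equation}
Two groups of properties follow from (\ref{k}).

(a) The functions $k$ and $K$ are holomorphic near the half-plane ${\rm Re}\,\epsilon\ge0$, and are bounded on it by $C(1+|\epsilon|)^a$. Moreover $k(0)>0$, $k'(0)>0$, and $\epsilon^{-a}k(\epsilon)$ has a finite positive limit as $\epsilon\to+\infty$.

(b) The function $\eta(\epsilon)=\epsilon k'(\epsilon)/k(\epsilon)$ is strictly increasing for $\epsilon>0$, and $0<\eta<a$. Indeed, each factor $m+\epsilon x_i$ or $2m+\epsilon x_i$ is log-convex in $\ln\epsilon$. Positive powers, products and, by H\"older's inequality, integrals preserve this property. So $\eta$ is non-decreasing. It is analytic and not constant, hence strictly increasing. The bounds follow by differentiating the product in (\ref{k}).

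\vskip 3mm
\nd{\bf The entropies}
\vskip 2mm

\nd We use entropies of the type introduced in \cite{salicru},
\begin{equation}
\label{S}
{\cal S}[f]=\chi\left(\int\phi(f)\,d\Gamma\right).
\end{equation}
The function $\phi$ is continuous and concave on $[0,b)$, where $0<b\le\infty$. It vanishes at $0$ and is not linear on any interval $[0,t]$. The function $\chi$ is continuous and strictly increasing. The entropy has {\it trace form} if $\chi(x)=x$. A {\it density} is a normalized $f\ge0$ with $\sup f<b$ and finite mean energy.

Let $\alpha_*=\phi'(0+)\le\infty$, and let $\alpha_b\ge-\infty$ be the infimum of the slopes of $\phi$. For $x>\alpha_b$ put
\begin{equation}
\label{psi}
\psi(x)=\max_t\,[\phi(t)-xt],
\end{equation}
and let $n(x)$ be the largest maximizer. By concavity, $n$ is non-increasing, is positive exactly for $x<\alpha_*$, and tends to zero as $x\uparrow\alpha_*$. Also $\psi(x)=\int_x^\infty n$. We call the entropy {\it admissible} if
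\begin{equation}
\label{adm}
\int^\infty x^{2a}n(x)\,dx<\infty .
\end{equation}
This is just the condition that the equilibrium states below have finite mean energy.

\vskip 3mm
\nd{\bf The equilibrium states}
\vskip 2mm

\nd Let $\Sigma(U,W)$ be the supremum of $\int\phi(f)\,d\Gamma$ over densities obeying the linear constraint $\int Hf\,d\Gamma=U$. The equilibrium entropy is ${\cal S}(U,r)=\chi(\Sigma(U,W))$, where $\chi(\alpha_*)$ is understood as a limit.

For $\alpha_b<\alpha<\alpha_*$ and $\tau>0$, the {\it equilibrium state} is $f=n(\alpha+H/\tau)$, with partition function ${\cal Z}=1/n(\alpha)$. Normalization fixes the volume through
\begin{equation}
\frac1W=\int_0^\infty n(\alpha+\epsilon/\tau)\,g(\epsilon)\,d\epsilon .
\end{equation}
Let $U$ be the mean energy of this state, and define
\begin{equation}
\label{Pi}
\Pi=W\int_0^\infty n(\alpha+\epsilon/\tau)\,\Omega(\epsilon)\,d\epsilon
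=\tau W\int_0^\infty\psi(\alpha+\epsilon/\tau)\,g(\epsilon)\,d\epsilon .
\end{equation}
The two expressions agree by Fubini's theorem. Integrate $\phi(t)\le\psi(x)+xt$, with $x=\alpha+H/\tau$ and $t$ the value of any density of energy $U'$ in a ball $W'$. This gives
\begin{equation}
\label{gibbs0}
\Sigma(U',W')\le\alpha+\frac{U'}{\tau}+W'\int_0^\infty\psi(\alpha+\epsilon/\tau)\,g(\epsilon)\,d\epsilon .
\end{equation}
At $(U',W')=(U,W)$ the equilibrium state attains equality, so it is a maximizer. Subtracting that case, we obtain
\begin{equation}
\label{gibbs}
\Sigma(U',W')-\Sigma(U,W)\le\frac1\tau\left[U'-U+\Pi\left(\frac{W'}{W}-1\right)\right].
\end{equation}
Comparison with $\tau\,d\Sigma=dU+P\,dV$ shows that $\Pi=PV/N$, where $P$ is the pressure.

\section{Relativistic mean energy of the free particles}

With $s=\epsilon/\tau$ and
\begin{equation}
M_i=\int_0^\infty s^{a-1+i}\,n(\alpha+s)\,k(\tau s)\,ds\qquad(i=0,1),
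\end{equation}
we have
\begin{equation}
\label{UPi}
U=\tau\frac{M_1}{M_0},\qquad
\Pi=\frac{\tau}{M_0}\int_0^\infty s^a\,n(\alpha+s)\,K(\tau s)\,ds .
\end{equation}
By (a) and (\ref{adm}), these integrals are holomorphic for ${\rm Re}\,\tau>0$ at each fixed $\alpha$. This is true even if $n$ is discontinuous.

Denote averages with the weight $s^{a-1}n(\alpha+s)k(\tau s)$ by brackets. Then $U/\tau=\langle s\rangle$, and
\begin{equation}
\label{cov}
\tau\frac{\partial}{\partial\tau}\frac U\tau
=\langle s\,\eta(\tau s)\rangle-\langle s\rangle\langle\eta(\tau s)\rangle>0,
\end{equation}
since by (b) this is the covariance of two strictly increasing functions of $s$. Hence $\partial U/\partial\tau>U/\tau>0$, and $\tau\mapsto U$ is an analytic bijection of $(0,\infty)$ with analytic inverse. We may therefore label equilibrium states by $(\alpha,U)$, and
\begin{equation}
\label{analytic}
\Pi(\alpha,U)\ \mbox{is real-analytic in $U>0$ for each fixed $\alpha$.}
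\end{equation}

\vskip 3mm
\nd{\bf The dilute case}
\vskip 2mm

\nd By Markov's inequality, a density of mean energy $U$ has at least half its mass in $\{H\le2U\}$. Thus
\begin{equation}
\label{markov}
W\,\Omega(2U)\,\sup f\ge\frac12 .
\end{equation}
In equilibrium $\sup f\le n(\alpha)$. So $W(\alpha,U)\to\infty$ as $\alpha\uparrow\alpha_*$, uniformly for bounded $U$.

Next choose $E_U$ so that the uniform density on $\{H\le E_U\}$ has mean energy $U$. This density, and the bound $\phi(t)\le\alpha_*t$, give for large $W$
\begin{equation}
\label{trial}
\frac{\phi(t)}t\le\Sigma(U,W)\le\alpha_*,\qquad t=\frac1{W\Omega(E_U)} .
\end{equation}
Consequently $\Sigma(U,W)\to\alpha_*$ as $W\to\infty$, whatever the energy.

\vskip 3mm
\nd{\bf The first relativistic correction}
\vskip 2mm

\nd As $\epsilon\to0$ we have $k-aK=k'(0)\epsilon/(a+1)+O(\epsilon^2)$. Together with (a), this gives $|k-aK|\le C\epsilon(1+\epsilon)^{a-1}$ for all $\epsilon\ge0$. Dominated convergence then applies to (\ref{UPi}) as $\tau\to0$, and yields
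\begin{equation}
\label{corr}
\lim_{U\to0}\frac{U-a\Pi(\alpha,U)}{U^2}
=\frac{k'(0)}{(a+1)k(0)}\,\frac{\mu_0\mu_2}{\mu_1^2},\qquad
\mu_i=\int_0^\infty s^{a-1+i}n(\alpha+s)\,ds .
\end{equation}
The non-relativistic identity $U=a\Pi$ holds for every entropy. Its first correction depends on the shape of $n$, and this will allow us to recover $n$.

\section{Specific heat in Tsallis' scenario with linear constraints}

Tsallis' entropy $S_q$ is the trace form with
\begin{equation}
\phi_q(t)=\frac{t-t^q}{q-1},\qquad\phi_1(t)=-t\ln t .
\end{equation}
It is admissible exactly when $q>\nu N/(\nu N+1)$. Its equilibrium states are
\begin{equation}
\label{qexp}
f=\frac1{\cal Z}\,[1-(q-1)\beta H]_+^{\frac1{q-1}},\qquad
T=\frac1\beta=\tau[1-(q-1)\alpha],
\end{equation}
with the exponential at $q=1$. Both ${\cal Z}$ and $T$ can take any positive value, and $U$ depends only on $T$. By Section 3, $T\mapsto U$ is an increasing bijection. Hence every pair $(U,W)$ has an equilibrium state, and
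\begin{equation}
\label{Z}
{\cal Z}=W\,z(U)
\end{equation}
with $z$ positive and increasing.

\vskip 3mm
\nd{\bf The case $q>1$}
\vskip 2mm

\nd Put $j=1/(q-1)$. Then $\beta U=j\langle s\rangle$, with weight $s^{a-1}(1-s)^jk(jTs)$ on $0<s<1$. By (\ref{cov}), $\beta U$ increases strictly with $T$. By (a), the normalized weight tends to a Beta distribution with parameters $(a,j+1)$ as $T\to0$, and $(2a,j+1)$ as $T\to\infty$. Therefore
\begin{equation}
\label{bounds}
\frac{ja}{a+j+1}<\beta U<\frac{2ja}{2a+j+1},
\end{equation}
and both bounds are sharp. At every temperature the specific heat satisfies
\begin{equation}
\frac{dU}{dT}>\frac UT>\frac{ja}{a+j+1}>0 .
\end{equation}

\section{The relativistic Tsallis entropic force}

As in \cite{pr,calderon}, the entropic force is
\begin{equation}
\label{force}
\vec{\cal F}_e=-\lambda T\,\frac{\partial{\cal S}}{\partial r}\,\vec e_r,\qquad\lambda>0 .
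\end{equation}
There the derivative is taken at fixed $T$. Since $T$ depends only on $U$, this is the derivative at fixed energy. For a general entropy we also differentiate at fixed energy, and allow $\lambda T$ to be any positive function of $U$.

We call an entropy {\it Newtonian} on an open interval $I\subset(0,\infty)$ if there are $r_0\ge0$ and a positive function ${\cal B}$ such that
\begin{equation}
\label{newton}
\frac{\partial{\cal S}(U,r)}{\partial r}=\frac{{\cal B}(U)}{r^{\nu-1}}\qquad(U\in I,\ r>r_0).
\end{equation}

For $q=1+1/j>1$, the state (\ref{qexp}) gives
\begin{equation}
S_q=j-L\,{\cal Z}^{-1/j},\qquad L=j-\beta U .
\end{equation}
By (\ref{Z}), this is Newtonian precisely for
\begin{equation}
q=1+\gamma=1+\frac{\nu-2}{\nu N}.
\end{equation}
(For $\nu=3$, the exponent $1/(3N)$ already occurs in the microcanonical entropy of \cite{quantum}.) At this value of $q$,
\begin{equation}
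\vec{\cal F}_e=-(\nu-2)\lambda T\,\frac{L\,{\cal Z}^{-\gamma}}{r}\,\vec e_r\ \propto\ -\frac{\vec e_r}{r^{\nu-1}} .
\end{equation}
By Section 4, $L$ decreases strictly with $T$ and obeys the sharp bounds
\begin{equation}
\label{L}
\frac{j(j+1)}{2a+j+1}<L<\frac{j(j+1)}{a+j+1},\qquad j=\frac1\gamma .
\end{equation}
The force is thus attractive at all temperatures. In the case $\nu=3$, $N=1$ plotted in \cite{calderon}, we find $12/7<L<24/11$ and $dU/dT>9/11$.

\section{The relativistic R\'enyi entropic force}

R\'enyi's entropy is $R_q[f]=(1-q)^{-1}\ln\int f^q\,d\Gamma$, with the Boltzmann--Gibbs entropy at $q=1$. It is an increasing function of $S_q$, so it is also maximized by (\ref{qexp}). At fixed $U$, changing the volume only multiplies the values of this state by a factor proportional to $1/W$. In equilibrium, therefore,
\begin{equation}
\label{R}
R_q=\ln W+\rho_q(U)
\end{equation}
for some function $\rho_q$. The resulting force is proportional to $1/r$, which is the failure noted in \cite{calderon}.

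Consider instead the Sharma--Mittal entropy \cite{sm}, in the normalization
\begin{equation}
\label{SM}
{\cal S}[f]=A-B\,e^{-\gamma R_q[f]},\qquad B>0,\qquad q>\frac{\nu N}{\nu N+1}.
\end{equation}
It is admissible, with $\phi=\phi_q$. By (\ref{R}),
\begin{equation}
{\cal S}(U,r)=A-Be^{-\gamma\rho_q(U)}\,W^{-\gamma}.
\end{equation}
So (\ref{SM}) is Newtonian at all energies and distances, for every allowed $q$, without any change in the prescription (\ref{force}). This includes the Maxwell--J\"uttner distribution, $q=1$. For $q=1+\gamma$, (\ref{SM}) is an affine function of Tsallis' entropy.

\section{All the Newtonian entropies}

We now show that the entropies of Section 6 are the only possibilities.

\vskip 3mm
\nd{\bf Theorem 1.} {\it Let $m>0$, $N\ge1$ and $\nu\ge3$. An admissible entropy is Newtonian on some open interval of energies if and only if there are constants $A$, $B$, $q$ and $f_1>0$ such that (\ref{SM}) holds for all densities $f\le f_1$.

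If it is Newtonian with $r_0=0$ and $\phi$ is strictly concave, then (\ref{SM}) holds for all densities.

A trace-form entropy is Newtonian on some interval if and only if $\phi(t)=\alpha_*t-Ct^{1+\gamma}$ for all small $t$, with $\alpha_*$ finite and $C>0$.}

\vskip 3mm
\nd{\bf Sufficiency}
\vskip 2mm

\nd Let $I$ be bounded away from zero. By (\ref{Z}), for all large $r$ and all $U\in I$, the state $f_*$ given by (\ref{qexp}) satisfies $f_*\le f_1/2$. Let $f$ be any density with the same energy. For small $\delta>0$, the mixture $(1-\delta)f_*+\delta f$ is at most $f_1$, so its entropy does not exceed that of $f_*$. Concavity of $\phi$ then gives $\int\phi(f)\le\int\phi(f_*)$. Hence $f_*$ is a maximizer, and Section 6 gives (\ref{newton}).

\vskip 3mm
\nd The proof of necessity has five steps.

\vskip 3mm
\nd{\bf Step 1. The form of the equilibrium entropy}
\vskip 2mm

\nd We may take $I$ bounded. Let $W_0$ correspond to $r_0$. Integrating (\ref{newton}) gives
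\begin{equation}
\label{sep}
\chi(\Sigma(U,W))=A-[W\,w(U)]^{-\gamma}\qquad(U\in I,\ W>W_0)
\end{equation}
with $w>0$. The integration constant $A$ does not depend on $U$, because (\ref{trial}) shows that it equals $\chi(\alpha_*)$. Thus $\Sigma$ is a strictly increasing function of the single variable $Ww(U)$.

By (\ref{markov}), there is $\alpha_0<\alpha_*$ such that $W(\alpha,U)>W_0$ for all $U\in I$ and all $\alpha$ in $J=(\alpha_0,\alpha_*)$. If $r_0=0$ we take $\alpha_0=\alpha_b$.

\vskip 3mm
\nd{\bf Step 2. Boyle's law}
\vskip 2mm

\nd Take an equilibrium state with $\alpha\in J$ and $U\in I$. In (\ref{gibbs}), the choice $W'=W$, $U'<U$ gives $\Sigma(U',W)<\Sigma(U,W)$. So $w$ is increasing, and hence differentiable almost everywhere.

Let $U$ be a point of differentiability, and choose $W'=Ww(U)/w(U')$. For $U'$ near $U$ we have $W'>W_0$, and the left side of (\ref{gibbs}) vanishes. Therefore
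\begin{equation}
U'-U+\Pi(\alpha,U)\left(\frac{w(U)}{w(U')}-1\right)\ge0,
\end{equation}
with equality at $U'=U$. The derivative with respect to $U'$ must vanish there, so
\begin{equation}
\Pi(\alpha,U)=\frac{w(U)}{w'(U)} .
\end{equation}
The right side does not involve $\alpha$. For any $\alpha,\alpha'\in J$, the functions $\Pi(\alpha,\cdot)$ and $\Pi(\alpha',\cdot)$ thus agree almost everywhere on $I$. By (\ref{analytic}),
\begin{equation}
\label{boyle}
\Pi(\alpha,U)=\Pi(\alpha',U)\qquad\mbox{for all }U>0 .
\end{equation}
This is Boyle's law: $PV$ depends only on the energy. Analyticity has extended it from $I$ down to the non-relativistic regime.

\vskip 3mm
\nd{\bf Step 3. A differential equation}
\vskip 2mm

\nd Since $k'(0)\ne0$, equations (\ref{corr}) and (\ref{boyle}) imply that $\mu_0\mu_2/\mu_1^2$ is constant on $J$. Conditions of this kind on partial moments are familiar from characterizations of the generalized Pareto laws in reliability theory \cite{gk,ans}. We give the argument in the form needed here. Put
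\begin{equation}
y(\alpha)=\mu_2=\int_\alpha^\infty(x-\alpha)^{a+1}n(x)\,dx .
\end{equation}
Then $y'=-(a+1)\mu_1<0$ and $y''=a(a+1)\mu_0$ on $J$, so $yy''/y'^2$ is constant. The positive function $\ell=-y/y'$ satisfies $\ell'=yy''/y'^2-1$, and is therefore affine.

We integrate $y'/y=-1/\ell$ and use $y\to0$ as $\alpha\uparrow\alpha_*$. According as $\ell$ is constant, decreasing or increasing,
\begin{equation}
\label{y}
y=Ce^{-\alpha/\ell},\qquad y=C(\alpha_*-\alpha)^u,\qquad\mbox{or}\qquad y=C(\alpha-\alpha_1)^{-u}
\end{equation}
on $J$, with $C,u>0$. In the first and third cases $\alpha_*=\infty$, and in the third $\alpha_1\le\alpha_0$.

\vskip 3mm
\nd{\bf Step 4. Recovering $\phi$}
\vskip 2mm

\nd If $a$ is an integer, differentiating $y$ a total of $a+2$ times gives a nonzero multiple of $n$ almost everywhere. Otherwise $a$ is a half-integer, and Tonelli's theorem gives
\begin{equation}
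\int_\alpha^\infty\frac{y(x)\,dx}{\sqrt{x-\alpha}}
=\frac{\sqrt\pi\,\Gamma(a+2)}{\Gamma(a+5/2)}\int_\alpha^\infty(x-\alpha)^{a+3/2}n(x)\,dx .
\end{equation}
This is finite because $a+3/2\le2a$. The left side is a Gamma or Beta integral, and is of the same type in (\ref{y}) as $y$. Now $a+5/2$ differentiations give a nonzero multiple of $n$ almost everywhere.

Since $n$ is monotone, we conclude that, everywhere on $J$ and with a new constant $C>0$,
\begin{equation}
n=Ce^{-x/\ell},\qquad n=C(\alpha_*-x)^j,\qquad\mbox{or}\qquad n=C(x-\alpha_1)^{-j}.
\end{equation}
Here $j>0$, because $n\to0$ as $x\uparrow\alpha_*$. In the third case (\ref{adm}) requires $j>\nu N+1$.

On $(0,f_0)$, where $f_0=n(\alpha_0+)$, the derivative $\phi'$ is the inverse function of $n$. Integrating it, we obtain
\begin{equation}
\label{phi}
\phi(t)=c_1t+c_2\phi_q(t)\qquad(0\le t<f_0),\qquad c_2>0 .
\end{equation}
The three cases give $q=1$, $q=1+1/j$ and $q=1-1/j$, respectively. In each of them $q>\nu N/(\nu N+1)$.

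\vskip 3mm
\nd{\bf Step 5. Recovering $\chi$}
\vskip 2mm

\nd By (\ref{phi}), densities with $\sup f<f_0$ satisfy ${\cal S}[f]=X(R_q[f])$ for an increasing function $X$. Fix $U\in I$. For large $W$, the mixing argument used for sufficiency shows that (\ref{qexp}) is a maximizer. Comparing (\ref{R}) with (\ref{sep}), we get
\begin{equation}
\label{X}
X(R)=A-Be^{-\gamma R}
\end{equation}
for some $B>0$ and all $R$ above some $R_1$. Every density obeys $R_q[f]\ge-\ln\sup f$. Hence (\ref{SM}) holds with any $f_1<\min(f_0,e^{-R_1})$.

Suppose now that $r_0=0$ and $\phi$ is strictly concave. Densities of energy $U$ must exist in arbitrarily small balls, so (\ref{markov}) forces $b=\infty$. Strict concavity gives $f_0=n(\alpha_b+)=\infty$. Then (\ref{phi}) holds for all $t$, and (\ref{X}) holds for all $R$.

Finally, for a trace form, $X(R)=c_1+c_2[1-e^{(1-q)R}]/(q-1)$, or $X(R)=c_1+c_2R$ when $q=1$. This agrees with (\ref{X}) for large $R$ exactly when $q=1+\gamma$. Theorem 1 is proved.

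\vskip 3mm
\nd In particular, no choice of $\chi$ gives a Newtonian entropy when $\phi$ is the Bose--Einstein or Fermi--Dirac function $-t\ln t\pm(1\pm t)\ln(1\pm t)$, or an admissible Kaniadakis function \cite{kaniadakis} with nonzero parameter. None of these has the form (\ref{phi}) near zero.

\vskip 3mm
\nd{\bf The non-relativistic and massless cases}
\vskip 2mm

\nd Theorem 1 fails for $H=\sum p_i^2/2m$ and for $H=\sum|p_i|$. In these cases $g\propto\epsilon^{a'-1}$, with $a'=a$ and $a'=2a$, respectively. Rescaling the momenta gives $\Sigma(U,W)=\sigma(WU^{a'})$ for a function $\sigma$ of one variable.

In equilibrium, $x=WU^{a'}$ is a continuous function of $\alpha$, and tends to infinity as $\alpha\uparrow\alpha_*$. So at each large $x$, (\ref{gibbs}) provides a line of positive slope that touches $\sigma$ from above. Thus $\sigma$ is concave, continuous and strictly increasing for large $x$. We can define $\chi(\sigma(x))=-x^{-\gamma}$ there, and extend $\chi$ increasingly to lower values. Then, for large $W$,
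\begin{equation}
{\cal S}(U,r)=-U^{-\gamma a'}W^{-\gamma},
\end{equation}
which is Newtonian on any interval bounded away from zero.

For these two Hamiltonians, therefore, {\it every} admissible $\phi$ gives Newton's law with a suitable $\chi$. The massive relativistic Hamiltonian is what forces the $q$-exponential distribution. Some range of energies is also necessary in Theorem 1, since at a single energy one can fit $\chi$ in the same way.

\section{The entropic force at large distances}

One may ask only that Newton's law hold in the limit $r\to\infty$. For trace forms this weaker requirement also has a complete answer.

Note first that $\Sigma$ is concave in $W$. By Jensen's inequality it suffices to use densities $f=F(p)/W$, and $W\phi(F/W)$ is jointly concave in $(F,W)$. The right derivative $\partial{\cal S}/\partial r$ therefore exists for all large $r$.

\vskip 3mm
\nd{\bf Theorem 2.} {\it Let $m>0$, $N\ge1$ and $\nu\ge3$. For an admissible trace-form entropy, the following statements are equivalent.
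\begin{itemize}
\item[(i)] For each $U$ in some open interval $I$, $r^{\nu-1}\partial{\cal S}/\partial r$ has a finite positive limit as $r\to\infty$.
\item[(ii)] The same holds for every $U>0$.
\item[(iii)] $\alpha_*$ is finite, and $\phi(t)=\alpha_*t-Ct^{1+\gamma}+o(t^{1+\gamma})$ as $t\to0$, with $C>0$.
\end{itemize}}

\vskip 1mm
\nd{\bf Bounds on $\phi$}
\vskip 2mm

\nd Clearly (ii) implies (i). At a given $U$, the limit in (i) is finite and positive if and only if $\alpha_*<\infty$ and
\begin{equation}
\label{asym}
W^\gamma[\alpha_*-\Sigma(U,W)]\longrightarrow D(U)\in(0,\infty)\qquad(W\to\infty).
\end{equation}
One direction follows by integration and (\ref{trial}). For the other, concavity bounds the derivative by the difference quotients between $W$ and $(1\pm\delta)W$; one lets $W\to\infty$ and then $\delta\to0$. This is the usual monotone density argument \cite{bgt}.

Assume (i) or (iii), and subtract $\alpha_*t$ from $\phi$, so that $\alpha_*=0$. Then $\theta(t)=-\phi(t)/t$ is positive and non-decreasing. For large $W$,
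\begin{equation}
\frac12\,\theta\left(\frac1{2W\Omega(2U)}\right)\le-\Sigma(U,W)\le\theta\left(\frac1{W\Omega(E_U)}\right).
\end{equation}
The upper bound is (\ref{trial}). The lower bound is Jensen's inequality on $\{H\le2U\}$, which carries at least half the mass. Under either assumption, there are therefore $d_1,d_2>0$ such that, for small $t$,
\begin{equation}
\label{two}
-d_2t^{1+\gamma}\le\phi(t)\le-d_1t^{1+\gamma}.
\end{equation}

\vskip 3mm
\nd{\bf Rescaling}
\vskip 2mm

\nd Put $\phi_\Lambda(t)=\Lambda^{1+\gamma}\phi(t/\Lambda)$. The corresponding maximal entropy is
\begin{equation}
\Sigma_\Lambda(U,W)=\Lambda^\gamma\,\Sigma(U,\Lambda W).
\end{equation}
By concavity and (\ref{two}), every sequence $\Lambda\to\infty$ has a subsequence along which $\phi_\Lambda$ converges locally uniformly on $[0,\infty)$. The limit $\phi_\infty$ is concave and obeys (\ref{two}) for all $t$. It is thus admissible, with $\alpha_*=0$ and $\alpha_b=-\infty$, and its function $n$ tends to infinity as $x\to-\infty$.

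The transforms (\ref{psi}) satisfy $\psi_\Lambda\to\psi_\infty$ locally uniformly. Indeed, all of them vanish for $x\ge0$. For $x$ in a bounded set and large $\Lambda$, the concave function $\phi_\Lambda(t)-xt$ is negative at one fixed large $t$, by (\ref{two}), and hence also beyond it. So the maximizers stay bounded.

Take any equilibrium state of $\phi_\infty$, with parameters $\alpha,\tau,U,W$. Inequality (\ref{gibbs0}) for $\phi_\Lambda$ gives, along the subsequence,
\begin{equation}
\label{limsup}
\limsup\Sigma_\Lambda(U',W')\le\alpha+\frac{U'}\tau+W'\int_0^\infty\psi_\infty(\alpha+\epsilon/\tau)\,g(\epsilon)\,d\epsilon .
\end{equation}
The equilibrium state is bounded and has support of finite measure. Using it as a trial density for $\phi_\Lambda$ gives the reverse inequality for the lower limit at $(U',W')=(U,W)$. Hence
\begin{equation}
\label{lim}
\Sigma_\Lambda(U,W)\longrightarrow\Sigma_\infty(U,W).
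\end{equation}

\vskip 3mm
\nd{\bf Identifying the limit}
\vskip 2mm

\nd Suppose (iii) holds. Then every limit is $\phi_\infty=-Ct^{1+\gamma}$, for which every pair $(U,W)$ has an equilibrium state. Equation (\ref{lim}) with $W=1$ gives (\ref{asym}) for all $U$. This proves (ii).

Suppose (i) holds. Then $\Sigma_\Lambda\to-D(U)W^{-\gamma}$ on $I\times(0,\infty)$. This limit is a strictly increasing function of $Ww(U)$, with $w=D^{-1/\gamma}$. By (\ref{limsup}) and (\ref{lim}), it satisfies (\ref{gibbs}) at every equilibrium state of $\phi_\infty$ with energy in $I$. These are the only properties of $\Sigma$ used in Steps 2--4 of Section 7, which now apply with $J=(-\infty,0)$.

Thus $\phi_\infty$ has the form (\ref{phi}) for all $t$, and the bounds (\ref{two}) force $\phi_\infty=-Ct^{1+\gamma}$. The constant $C$ is the same for every subsequence, because $\Sigma_\infty$ is proportional to $C$ and equals $-D(U)W^{-\gamma}$. Therefore $\phi_\Lambda(1)\to-C$ as $\Lambda\to\infty$, which is (iii). Theorem 2 is proved.

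\vskip 3mm
\nd An example is the Fermi-type function $\phi(t)=\phi_q(t)+\phi_q(1-t)$ with $q=1+\gamma$. Since $\gamma<1$, it satisfies (iii), so its force is asymptotically Newtonian. By Theorem 1, that force is not exactly Newtonian on any interval of energies.

\section{Conclusions}

\nd We have determined all admissible entropies $\chi(\int\phi(f))$ that give Newton's distance dependence for a massive relativistic ideal gas. On dilute states they are the Sharma--Mittal entropies (\ref{SM}). Newton's law fixes the exponent $\gamma$ and leaves the R\'enyi order free within the admissible range.

\vskip 2mm
\nd Among trace forms, it selects Tsallis' entropy with $q=1+(\nu-2)/(\nu N)$. For one particle in three dimensions this is the value $4/3$ of \cite{pr,calderon}, now unique among all admissible trace forms, up to normalization and on dilute states. If the law is required only asymptotically, the same form is forced to leading order at small probabilities.

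\vskip 2mm
\nd The $q$-exponential distribution is singled out by the first relativistic correction to the equation of state. Neither the non-relativistic nor the massless gas restricts $\phi$ when $\chi$ is free.

\vskip 2mm
\nd We have also proved that the Tsallis specific heat is positive for $q>1$, and that the force coefficient $L$ is monotone, with the sharp bounds (\ref{L}).

\vskip 2mm
\nd These results concern the distance dependence given by the prescription (\ref{force}). As in \cite{pr}, the gravitating masses and Newton's constant enter through $\lambda$. The prefactor in (\ref{force}) is a function of the energy alone; replacing it by $(\partial{\cal S}/\partial U)^{-1}$ would give the ordinary pressure force, of magnitude $\nu N\Pi/r$. The extension of Theorem 2 to a general $\chi$, and the case of interacting particles, are not settled here.

\begin{thebibliography}{99}

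\bibitem{verlinde} E. Verlinde, JHEP {\bf 04} (2011) 029; arXiv:1001.0785.

\bibitem{pr} A. Plastino, M. C. Rocca, Physica A {\bf 505} (2018) 190; arXiv:1804.09244.

\bibitem{tsallis} C. Tsallis, J. Stat. Phys. {\bf 52} (1988) 479.

\bibitem{quantum} A. Plastino, M. C. Rocca, {\it Quantum statistical treatment of Verlinde's conjecture in a Tsallis framework}, arXiv:1812.07984.

\bibitem{bls} A. Benkrane, G. G. Luciano, A. Sheykhi, {\it From information bounds to infrared gravity: implications of Sharma-Mittal entropy}, arXiv:2606.15996.

\bibitem{ss} S. Shamari, A. Sheykhi, {\it Resolving galactic and cluster dynamics without dark matter: Tsallis entropy as the unique foundation of emergent gravity}, arXiv:2607.19435.

\bibitem{et} A. Enciso, P. Tempesta, {\it Uniqueness and characterization theorems for generalized entropies}, arXiv:1702.01336.

\bibitem{jk} P. Jizba, J. Korbel, Phys. Rev. Lett. {\bf 122} (2019) 120601.

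\bibitem{ht} R. Hanel, S. Thurner, EPL {\bf 93} (2011) 20006.

\bibitem{calderon} L. Calderon, M. T. Martin, A. Plastino, M. C. Rocca, V. Vampa, {\it Relativistic treatment of Verlinde's emergent force in Tsallis' statistics}, arXiv:1903.08150.

\bibitem{naina} R. Chakrabarti, R. Chandrashekar, S. S. Naina Mohammed, Physica A {\bf 389} (2010) 1571.

\bibitem{salicru} M. Salicr\'u, M. L. Men\'endez, D. Morales, L. Pardo, Commun. Statist. Theory Methods {\bf 22} (1993) 2015.

\bibitem{sm} B. D. Sharma, D. P. Mittal, J. Math. Sci. {\bf 10} (1975) 28.

\bibitem{gk} R. C. Gupta, S. N. U. A. Kirmani, J. Statist. Plann. Inference {\bf 91} (2000) 23.

\bibitem{ans} B. Abraham, N. U. Nair, P. G. Sankaran, {\it Characterization of some continuous distributions by properties of partial moments}, J. Korean Statist. Soc. {\bf 36} (2007).

\bibitem{kaniadakis} G. Kaniadakis, Physica A {\bf 296} (2001) 405.

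\bibitem{bgt} N. H. Bingham, C. M. Goldie, J. L. Teugels, {\it Regular Variation} (Cambridge University Press, Cambridge, 1987), Section 1.7.

\end{thebibliography}

\end{document}
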